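\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Rsep}{R^{\star}_{\mathrm{sep}}}

\begin{document}

\title{Constant-Factor Capacity of Wireless Device-to-Device Caching Networks with Arbitrary Popularity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ nodes on a square grid of area $n$ that communicate over a Gaussian channel with path loss exponent $\alpha>2$ and independent phase fading. Each node stores $L_C$ files' worth of possibly coded bits from a library of $L$ files. Liu, Lau and Caire determined the per-node capacity for Zipf requests up to a factor $n^{\epsilon}$. We allow any popularity distribution $(p_l)$. Put $\gamma=\min(\alpha,3)/2-1$, and let $D$ be the minimum of $\sum_l p_l(q_l^{-\gamma}-1)$ subject to $1/n\le q_l\le1$ and $\sum_l q_l\le L_C$. We show that a throughput of order $1/D$ is achievable. For $\alpha>3$, no scheme improves on it by more than a constant factor, even with coded multicasting, network coding and joint source--channel coding. For $2<\alpha<3$, the same holds for all schemes that carry the content as independent unicast messages, and it holds for all schemes under every Zipf law except the one with skewness $\alpha/2$. In the remaining cases, which include $\alpha=3$, the gap is at most $O(\log n)$. The converse rests on two inequalities that add up the costs of different spatial scales.
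\end{abstract}

\section{Introduction}

Storing popular content on user devices shortens the distance over which it must later be sent. In a large device-to-device (D2D) network, files of different popularity travel different distances. The traffic therefore lives on many spatial scales, all of which draw on the same memory and the same transmit power. A cut-set bound examines one scale at a time. In this paper we show how the scales can be accounted for together, and we use this to determine the capacity to within a constant factor.

\subsection{Related Work}

\subsubsection{Networks Without Caches}
The study of scaling laws began with Gupta and Kumar \cite{GK}. For extended networks with phase fading, \"Ozg\"ur, L\'ev\^eque and Tse \cite{OLT} showed that the per-node capacity is $n^{1-\min(\alpha,3)/2\pm\epsilon}$. For $\alpha<3$ it is approached by hierarchical cooperation, whose sub-polynomial loss was analyzed in \cite{GXS}. Xie and Kumar \cite{XK} bounded the transport capacity linearly in $n$ for $\alpha>4$ with full channel knowledge.

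\subsubsection{Networks With Caches}
Gitzenis, Paschos and Tassiulas \cite{GPT} optimized replication and routing on a grid. Our quantity $D$ with $\gamma=1/2$ is their replication cost. Multihop caching on random networks is treated in \cite{JHJCM,LJM}, and \cite{LJM} obtains constant gaps within uncoded multihop delivery for Zipf and Mandelbrot--Zipf requests. Niesen, Shah and Wornell \cite{NSW} characterized the rate region for given cache locations and independent messages, up to $n^{o(1)}$, when $\alpha>6$. An achievable scaling law based on hierarchical cooperation appears in \cite{GYZ}.

The closest work is that of Liu, Lau and Caire \cite{LLC}. They combine a hierarchical placement with hierarchical cooperation, and match the resulting throughput with a cut-set bound up to $n^{\epsilon}$ \cite[Thms.~4 and 6]{LLC}. Their result assumes Zipf requests and library and cache sizes that are powers of $n$. Their delivery model treats the messages of different users as independent, which excludes the coded multicasting of \cite{MN}. We know of no later work that removes the factor $n^\epsilon$, or treats general popularity, against arbitrary physical-layer schemes.

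\subsection{Contributions}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
 & Any popularity, & Any popularity, & Zipf skewness $\tau$,\\
 & all schemes & separation-based schemes & all schemes\\
\hline
$\alpha>3$ & $O(1)$ & $O(1)$ & $O(1)$\\
$\alpha=3$ & $O(\log n)$ & $O(\log n)$ & $O(1)$ if $\tau>3/2$\\
$2<\alpha<3$ & $O(\log n)$ & $O(1)$ & $O(1)$ if $\tau\ne\alpha/2$\\
\hline
\end{tabular}
\caption{Ratio of our upper and lower bounds on the per-node capacity. In \cite{LLC} the ratio is $n^\epsilon$, for Zipf popularity only.}
\label{tab}
\end{table}

Table \ref{tab} summarizes the results. There are three main ingredients.
\begin{itemize}
\item \textbf{A physical layer with constant loss.} For $\alpha<3$, two amplify-and-forward hops achieve the optimal order at each scale. We combine matched-filter relaying \cite{BNOP} with the pairing of channel states from \cite{NGJV,JCJ}.
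\item \textbf{A doubling inequality.} The information entering a square at most doubles, up to a controlled error, when its side doubles. For $\alpha>3$ this shows that the delivery costs of different scales add, for arbitrary codes.
\item \textbf{A transport bound for $2<\alpha<3$.} For independent messages, the sum of rate times distance$^{\alpha-2}$ is $O(n)$. Adding the cut-set bounds of the different scales gives only $O(n\log n)$.
\end{itemize}
We do not close the logarithmic gaps in Table \ref{tab}.

\subsection{Paper Organization}
Section \ref{sec:model} gives the model. Sections \ref{sec:phy} and \ref{sec:place} describe the physical layer and the placement, and establish the achievable throughput. Section \ref{sec:laws} contains the converse and the Zipf scaling laws. Technical proofs are in the appendices.

\section{System Model}\label{sec:model}

\subsection{Caches, Requests and Throughput}
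The $n=4^M$ nodes, $M\ge1$, form the set $V=\{0,\dots,2^M-1\}^2$. We write $r_{iu}$ for the Euclidean distance and $|i-u|$ for the maximum-norm distance. A \emph{level-$m$ cluster} is one of the $4^{M-m}$ squares of side $2^m$ that tile $V$.

The files $W_1,\dots,W_L$ are independent uniform strings of $F$ bits, each divided into $J$ equal segments $W_{l,j}$. The cache $B_i$ of node $i$ is any function of the library with at most $L_CF$ bits. For each $j\le J$, node $i$ draws an index $l_i^j$ and requests segment $j$ of file $l_i^j$. The indices are independent, with law $p_1\ge\dots\ge p_L>0$. Each node thus requests $F$ bits in total, and all requests are served in $N$ time slots.

A throughput $R$ is \emph{achievable} if there is a sequence of schemes, with any choice of $J$, such that $F\to\infty$, $F/N\ge R$, and the probability that some node decodes wrongly tends to zero. The capacity $R^\star$ is the supremum of such $R$. This is a block form of the long-run average throughput of \cite{LLC}. Successive requests concern fresh content, only average rates matter, and there is no delay constraint.

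We assume that, for a fixed $\delta\in(0,1]$,
\begin{equation}\label{eq:ass}
L/n+\delta\le L_C<L .
\end{equation}
This holds for large $n$ throughout the scaling regime of \cite{LLC}, where $L=a_1n^{\beta_1}$, $L_C=a_2n^{\beta_2}$, $\beta_2\ge0$ and $nL_C>L$. The notation $a\lesssim b$ means $a\le Cb$, where $C$ depends only on $\alpha$, $\delta$ and the power $P$ below, and also on $\tau$ in statements about Zipf laws. We write $a\asymp b$ if $a\lesssim b\lesssim a$.

\subsection{Wireless Channel Model}
In slot $t$, node $i$ receives
\[
Y_{i,t}=\sum_{u\ne i}h_{iu,t}X_{u,t}+Z_{i,t},\qquad h_{iu,t}=r_{iu}^{-\alpha/2}e^{\sqrt{-1}\,\theta_{iu,t}},\qquad\alpha>2.
\]
The phases are uniform and the noises are $\mathcal{CN}(0,1)$, and all are independent over nodes, ordered pairs and slots. Each node satisfies $\sum_t\E|X_{u,t}|^2\le NP$. As in \cite{OLT}, the channel is known to all nodes.

The input $X_{u,t}$ may depend on $B_u$, the past outputs of $u$, all requests, common randomness, and the channel matrices up to slot $t$. Let $\Omega$ collect the requests, the common randomness and \emph{all} channel matrices. It is independent of the library and the noise. Our converse proofs give $\Omega$ to every node in advance.

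\subsection{Separation-Based Delivery}
A scheme is \emph{separation-based} if it works as follows for every request array. Node $u$ computes from $B_u$ a string of $b_{ui}$ bits for each other node $i$, where the lengths depend only on the requests. Node $i$ decodes from $B_i$ and the strings addressed to it. The strings are scrambled with independent uniform pads known to all nodes. They are then carried, as independent uniform messages, by a channel code that has no access to the caches or the pads. This code meets the power constraint, and its error probability vanishes uniformly over request arrays.

Coded placement and arbitrary relaying and cooperation are allowed, and the scheme of \cite{LLC} is of this type. We write $\Rsep\le R^\star$ for the capacity of this class.

\section{Physical Layer for Per-Cluster Traffic}\label{sec:phy}

Throughout, $\gamma=\min(\alpha,3)/2-1\in(0,\frac12]$.

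\begin{lem}[Per-cluster exchange]\label{lem:phy}
Let $1\le m\le M$. Suppose each node has an independent message of $b4^{-m}$ bits for each other node of its level-$m$ cluster. As $b\to\infty$, all messages can be delivered with vanishing error probability in $N\lesssim b\,4^{m\gamma}$ slots.
\end{lem}

The proof is in Appendix \ref{app:phy}. For $\alpha\ge3$ it uses multihop routing. For $\alpha<3$ each symbol passes once through a square of relays. The slots of the two hops are paired so that the relayed copies of the symbol add coherently at its destination.

\section{Cache Content Placement Optimization}\label{sec:place}

\subsection{Problem Formulation}
Let $q_l$ be the fraction of file $l$ stored at each node, and define
\begin{equation}\label{eq:D}
D=\min\Big\{\sum_{l=1}^Lp_l\big(q_l^{-\gamma}-1\big):\ \tfrac1n\le q_l\le1,\ \sum_{l=1}^Lq_l\le L_C\Big\}.
\end{equation}
This is a convex program. By the Karush--Kuhn--Tucker conditions, its solution is
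\begin{equation}\label{eq:q}
q_l=\min\Big\{1,\max\Big\{\tfrac1n,(p_l/\mu)^{1/(1+\gamma)}\Big\}\Big\},
\end{equation}
with $\mu>0$ chosen so that $\sum_lq_l=L_C$. Unless stated otherwise, $q_l$ denotes this solution.

\subsection{Achievable Throughput}

\begin{thm}[Achievability]\label{thm:ach}
For every $\alpha>2$ and every popularity distribution, $R^\star\ge\Rsep\gtrsim1/D$.
\end{thm}

\begin{IEEEproof}
We use the hierarchical placement of \cite{LLC}, with memory sharing between adjacent levels. Write $q_l=\sum_m\lambda_{l,m}4^{-m}$, where $(\lambda_{l,m})_m$ is a probability vector supported on two consecutive levels in $\{0,\dots,M\}$. A fraction $\lambda_{l,m}$ of each segment of file $l$ is cut into $4^m$ equal pieces, and every level-$m$ cluster stores one piece at each of its nodes. This uses $L_CF$ bits per node. Rounding is done in favor of the higher level, and its effect vanishes for long segments.

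Let $J\to\infty$. With probability tending to one, every node requests, for each $m$, at most $2F\sum_lp_l\lambda_{l,m}$ bits stored at level $m$. An equal share of these lies at each node of its cluster. Level $0$ needs no transmission. Serving the other levels in turn by Lemma \ref{lem:phy} takes
\[
N\lesssim F\sum_lp_l\sum_{m\ge1}\lambda_{l,m}4^{m\gamma}
\]
slots. If $q_l\le\frac14$, the inner sum is at most $(4/q_l)^\gamma\lesssim q_l^{-\gamma}-1$. If $q_l>\frac14$, it equals $\frac43(1-q_l)4^\gamma$, and $q_l^{-\gamma}-1\ge\gamma(1-q_l)$. Hence $N\lesssim FD$.
\end{IEEEproof}

\section{Capacity Scaling Laws}\label{sec:laws}

\subsection{Main Converse Results}

\begin{thm}[Capacity for arbitrary popularity]\label{thm:main}
Under \eqref{eq:ass}, the following hold for every popularity distribution.
\begin{enumerate}
\item[(a)] If $\alpha>3$, then $R^\star\asymp\Rsep\asymp1/D$.
\item[(b)] If $2<\alpha<3$, then $\Rsep\asymp1/D$.
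\item[(c)] If $2<\alpha\le3$, then $1/D\lesssim\Rsep\le R^\star\lesssim(\log n)/D$.
\end{enumerate}
\end{thm}

Part (b) relies on a result about networks without caches, proved in Appendix \ref{app:transport}.

\begin{thm}[Transport bound]\label{thm:transport}
Let $2<\alpha<3$. Suppose a channel code of length $N$ delivers independent uniform messages of $b_{ui}$ bits from $u$ to $i$, for all $u\ne i$, with error probability $\varepsilon$. Then
\[
(1-\varepsilon)\sum_{u\ne i}b_{ui}\,r_{iu}^{\alpha-2}\lesssim nN .
\]
\end{thm}

Together with Lemma \ref{lem:phy} for $m=M$, this shows that uniform all-to-all traffic has per-node capacity $\Theta(n^{1-\alpha/2})$ for $2<\alpha<3$, with no factor $n^\epsilon$ on either side.

\begin{rem}
Some lower bound on $L_C-L/n$ is needed in Theorem \ref{thm:main}(a) and (c). If $L=1$ and $L_C=2/n$, then $D=(n/2)^\gamma-1$, but broadcasting the file along a spanning tree achieves constant throughput.
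\end{rem}

\subsection{Zipf Popularity}

\begin{cor}\label{cor:zipf}
Let $p_l\propto l^{-\tau}$ with $\tau\ge0$. Assume $\delta\le L_C\le(1-\delta)L$ and $nL_C\ge(1+\delta)L$. Then
\[
\frac1D\asymp
\begin{cases}
(L_C/L)^\gamma, & 0\le\tau<1,\\
(L_C/L)^\gamma\log(2L), & \tau=1,\\
L_C^\gamma L^{\tau-1-\gamma}, & 1<\tau<1+\gamma,\\
L_C^\gamma\big(\log(2L/L_C)\big)^{-(1+\gamma)}, & \tau=1+\gamma,\\
L_C^{\tau-1}, & \tau>1+\gamma .
\end{cases}
\]
Moreover, $R^\star\asymp1/D$ if $\alpha>3$, if $\alpha=3$ and $\tau>3/2$, or if $\alpha<3$ and $\tau\ne\alpha/2$.
\end{cor}

The proof is in Appendix \ref{app:zipf}. The exponents agree with those of \cite{LLC}, and the logarithms were hidden there in the factor $n^\epsilon$. For $\alpha>3$ and $\tau=3/2$, the corollary shows that the factor $\log^{3/2}$ found for routing in \cite{GPT} cannot be removed by any form of coding.

\subsection{Converse Proof}\label{sec:conv}

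The lower bounds in Theorem \ref{thm:main} are Theorem \ref{thm:ach}. For the upper bounds, fix a sequence of schemes achieving $R$.

\subsubsection{Squares}
Let $\cQ_m$ be the family of the $n$ cyclic translates, modulo $2^M$, of $\{0,\dots,2^m-1\}^2$, indexed by their corners. The node in position $(a,b)$ of $S\in\cQ_m$ has \emph{depth} $\min(a+1,b+1,2^m-a,2^m-b)$. If $i$ has depth $d$ in $S$, then every node $u$ with $|i-u|<d$ lies in $S$.

Write $B_S=(B_i)_{i\in S}$ and $W_{<l}=(W_1,\dots,W_{l-1})$, and set
\[
x_l(m)=\frac1{nF}\sum_{S\in\cQ_m}I(W_l;B_S\mid W_{<l})\in[0,1],\qquad\pi_l(m)=1-(1-p_l)^{4^m}.
\]
We pass to a subsequence along which all $x_l(m)$ converge, and we suppress terms that vanish as $F\to\infty$.

\begin{lem}[Demand of a square]\label{lem:fano}
Let $S\in\cQ_m$. Suppose the segments requested in $S$ can be decoded from $(O,B_S,\Omega)$ with vanishing error probability. Then for every $l$,
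\[
I(W_l;O\mid B_S,W_{<l},\Omega)\ge\pi_l(m)\,H(W_l\mid B_S,W_{<l})-o(F).
\]
\end{lem}

\begin{IEEEproof}
Let $\mathcal R$ be the set of $j$ for which some node of $S$ requests $W_{l,j}$. By Fano's inequality, the left side is at least $H((W_{l,j})_{j\in\mathcal R}\mid B_S,W_{<l},\Omega)-o(F)$. The set $\mathcal R$ is determined by $\Omega$, which is independent of the library. By the chain rule and further conditioning, this entropy is at least
\[
\sum_j\Pr(j\in\mathcal R)\,H(W_{l,j}\mid W_{l,1},\dots,W_{l,j-1},B_S,W_{<l}).
\]
Finally, $\Pr(j\in\mathcal R)=\pi_l(m)$ for every $j$.
\end{IEEEproof}

Taking $S=V$ and $O$ equal to all the noise variables shows that $x_l(M)=1$ for every $l$.

\subsubsection{Memory Adds Across Scales}
The next lemma is an averaging argument of the type used for multi-level coded caching in \cite{HKD}.

\begin{lem}\label{lem:mem}
If $0\le m_1\le\dots\le m_L\le M$, then $\sum_l4^{-m_l}x_l(m_l)\le L_C$.
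\end{lem}

\begin{IEEEproof}
For a collection $\cW$ of files, let $f_m(\cW)=(nF4^m)^{-1}\sum_{S\in\cQ_m}H(B_S\mid\cW)$. Splitting each square into quadrants gives $f_{m+1}(\cW)\le f_m(\cW)$. With $m_{L+1}=M$,
\[
4^{-m_l}x_l(m_l)=f_{m_l}(W_{<l})-f_{m_l}(W_{<l+1})\le f_{m_l}(W_{<l})-f_{m_{l+1}}(W_{<l+1}).
\]
The sum telescopes to at most $f_{m_1}(\emptyset)\le f_0(\emptyset)\le L_C$.
\end{IEEEproof}

Each file is now tested at its own scale. Let $4^{m_l}$ be the largest power of $4$ not exceeding $\max(1,1/(2q_l))$. Then $m_1\le\dots\le m_L\le M-1$. Put
\[
\Delta_m=4^{-m(1-\gamma)}\sum_{l:\,m_l=m}\pi_l(m)\big(1-x_l(m)\big).
\]

\begin{lem}\label{lem:dual}
$D\lesssim\sum_{m=0}^{M-1}\Delta_m$.
\end{lem}

Appendix \ref{app:dual} derives this from Lemma \ref{lem:mem} and \eqref{eq:q}. It remains to bound $\sum_m\Delta_m$.

\subsubsection{Information Entering a Square}
Let $h(Z)$ be the differential entropy of one noise sample, and let $Y_S$ denote all outputs of the nodes in $S$. For a collection $\cW$ of files, define
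\[
g_m(\cW)=\frac1{nF}\sum_{S\in\cQ_m}\Big[h(Y_S\mid B_S,\cW,\Omega)-4^mN\,h(Z)\Big].
\]
The difference $g_m(W_{<l})-g_m(W_{<l+1})$ is the average over $S$ of $I(W_l;Y_S\mid B_S,W_{<l},\Omega)/F$. Hence Lemma \ref{lem:fano} gives
\begin{equation}\label{eq:drop}
g_m(W_{<l})-g_m(W_{<l+1})\ge\pi_l(m)\big(1-x_l(m)\big).
\end{equation}

\begin{lem}[Doubling inequality]\label{lem:double}
For every $\cW$ we have $g_m(\cW)\ge0$ and $g_0(\cW)\lesssim1/R$. There is $C=C(\alpha,P)$ such that, for $0\le m<M$,
\[
g_{m+1}(\cW)\le2g_m(\cW)+\frac CR\sum_{s=0}^m2^{s(4-\alpha)} .
\]
\end{lem}

The proof is in Appendix \ref{app:double}. It is essential that the factor is exactly $2$. Any larger constant would compound over the levels.

Iterating the lemma gives $g_m(\emptyset)\lesssim\Gamma_m/R$, where $\Gamma_m=4^{m(1-\gamma)}$ for $\alpha\ne3$ and $\Gamma_m=(m+1)2^m$ for $\alpha=3$. Summing \eqref{eq:drop} over $l$ yields the single-scale bound
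\begin{equation}\label{eq:single}
\sum_l\pi_l(m)\big(1-x_l(m)\big)\lesssim\Gamma_m/R .
\end{equation}

\subsubsection{All Schemes, $\alpha\ge3$}
Here $4^{m(1-\gamma)}=2^m$. Let $\cW_m=(W_l:m_l\le m)$, which is an initial segment of the library, and let $\cW_{-1}=\emptyset$. By \eqref{eq:drop} and Lemma \ref{lem:double},
\begin{align*}
\Delta_m&\le2^{-m}\big[g_m(\cW_{m-1})-g_m(\cW_m)\big]\\
&\le2^{-m}g_m(\cW_{m-1})-2^{-m-1}g_{m+1}(\cW_m)+\frac CR\,2^{-m}\sum_{s=0}^m2^{s(4-\alpha)} .
\end{align*}
Summing over $m<M$, the first two terms telescope. With Lemma \ref{lem:dual} we obtain
\[
D\lesssim\sum_m\Delta_m\lesssim\frac1R\sum_{s=0}^{M-1}2^{s(3-\alpha)} .
\]
The last sum is bounded for $\alpha>3$ and equals $M$ for $\alpha=3$. This proves (a), and (c) for $\alpha=3$.

\subsubsection{All Schemes, $\alpha<3$}
By \eqref{eq:single}, $\Delta_m\lesssim1/R$ for each $m$. So $D\lesssim M/R$, which completes (c).

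\subsubsection{Separation-Based Schemes, $\alpha<3$}
Apply Lemma \ref{lem:fano} with $O$ equal to the strings sent from outside $S$ to nodes of $S$. Summed over $l$, the left sides are at most
\[
H(O\mid\Omega)\le\sum_{u\notin S,\,i\in S}\E b_{ui}.
\]
At most $\min(4^m,2^{m+1}|i-u|)$ squares of $\cQ_m$ contain $i$ but not $u$. Averaging over $S$ therefore gives
\[
\Delta_m\le\frac1{nF}\sum_{u\ne i}\E b_{ui}\;2^{2\gamma m}\min\big(1,2^{1-m}|i-u|\big).
\]
Since $2\gamma=\alpha-2\in(0,1)$, we have $\sum_m2^{2\gamma m}\min(1,2^{1-m}|i-u|)\lesssim r_{iu}^{\alpha-2}$. Theorem \ref{thm:transport}, applied for each request array, gives $\sum_m\Delta_m\lesssim N/F\le1/R$. By Lemma \ref{lem:dual} this proves (b), and the proof of Theorem \ref{thm:main} is complete.

\section{Conclusion}

One convex program determines the per-node capacity of the extended D2D caching network for every popularity distribution. It does so within a constant factor among all schemes for $\alpha>3$, and among separation-based schemes for $2<\alpha<3$.

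We conjecture that $R^\star\asymp1/D$ for every $\alpha>2$. Two cases remain, each with a gap of at most $O(\log n)$. At $\alpha=3$ the errors in the doubling inequality are not summable. For $\alpha<3$ without separation, the nodes outside a square may already hold the files that its nodes transmit, so the proof of Theorem \ref{thm:transport} does not apply. Finally, the two-hop scheme needs fast fading and very long blocks, and we make no claim about delay.

\appendices

\section{Proof of Lemma \ref{lem:phy}}\label{app:phy}

\emph{Multihop: $\alpha\ge3$ or $m=1$.}
Let all nodes send Gaussian codewords of power $P$, treat interference as noise, and time-share among the four grid directions. Since $\sum_ur_{iu}^{-\alpha}\lesssim1$, every directed grid edge supports a constant rate. Route each message first along a row and then along a column. An edge carries at most $2^{3m}$ messages, hence at most $b2^m$ bits. This is the claimed bound.

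\emph{Two matched hops: $\alpha<3$ and $m\ge2$.}
Put $\ell=2^m$ and $\rho=\ell^{\alpha-2}=4^{m\gamma}$. Divide each cluster into $16$ subsquares indexed by $\mathbb Z_4^2$. The traffic from subsquare $a$ to subsquare $a'$ splits into $\ell^2/16$ bijections, each carrying $b\ell^{-2}$ bits per source. It therefore suffices to support one bijection $\varphi$ from $a$ to $a'$, in all clusters at once, at rate $\gtrsim1/\rho$ per source.

Use subsquare $(a_1+2,a'_2+2)$ of each cluster as relays. Every relay is at distance more than $\ell/4$ from every source and destination, in any cluster. For any node $i$,
\begin{equation}\label{eq:tail}
\sum_{v:\,|v-i|>\ell/4}r_{iv}^{-\alpha}\lesssim1/\rho .
\end{equation}

Quantize phases into eight equal arcs. Let $(v,u)$ range over the pairs of a relay and a source in the same cluster. The \emph{state} of a first-hop slot is the array of quantized phases $\theta_{vu}$. The state of a second-hop slot is the array of quantized phases $-\theta_{\varphi(u)v}$. Both are uniform on the same finite set.

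Label $K$ code symbols with independent uniform states, using common randomness. Allot $2K$ slots to the first hop and then $2K$ slots to the second. In each slot, send the first unsent symbol whose label equals the current state, if there is one. This rule is causal, and all symbols are sent on both hops with probability tending to one. The symbols then see a memoryless channel. Write $h,\theta$ and $h',\theta'$ for its two hops. The pairs $(\theta_{vu},\theta'_{\varphi(u)v})$ are independent, have uniform marginals, and have sums within $\pi/4$ of $0$ modulo $2\pi$. All other phases are independent and uniform.

Source $u$ sends $s_u\sim\mathcal{CN}(0,\rho)$. Relay $v$ receives $y_v$ and sends $\sqrt\rho\,y_v$. By \eqref{eq:tail}, $\E|y_v|^2\lesssim1$. The destination $i=\varphi(u)$ receives
\[
\sqrt\rho\sum_{u'}\Big(\sum_vh'_{iv}h_{vu'}\Big)s_{u'}+\sqrt\rho\sum_vh'_{iv}z_v+z'_i ,
\]
where the sums run over all sources and relays in the network.

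For fixed $u'$, the products $h'_{iv}h_{vu'}$ are independent over $v$. They have mean zero unless $u'=u$ and $v$ is one of the $\ell^2/16$ relays in the cluster of $u$. In that case their real part is $\gtrsim\ell^{-\alpha}$. So the output equals $\bar gs_u+\tilde z$, where $\bar g$ is a constant, $\tilde z$ is uncorrelated with $s_u$, and
\[
|\bar g|^2\rho\gtrsim\rho^2\ell^{2(2-\alpha)}=1,\qquad
\E|\tilde z|^2\le\rho^2\sum_{v,u'}r_{iv}^{-\alpha}r_{vu'}^{-\alpha}+\rho\sum_vr_{iv}^{-\alpha}+1\lesssim1 .
\]
The second bound uses \eqref{eq:tail}. With Gaussian codebooks, each pair achieves $\log(1+|\bar g|^2\rho/\E|\tilde z|^2)\gtrsim1$ bits per symbol. Each node spends energy $O(\rho)$ per symbol, so adding $O(\rho K)$ silent slots meets the power constraint. The resulting rate is $\gtrsim1/\rho$.

\section{Proof of Lemma \ref{lem:dual}}\label{app:dual}

Write $k_l=4^{m_l}$ and $x_l=x_l(m_l)$. By the choice of $m_l$,
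\begin{equation}\label{eq:k}
\min(1,2q_l)\le1/k_l\le8q_l .
\end{equation}
Let $\vartheta_l=\min(1,p_ln^{1+\gamma}/\mu)$, which is nonincreasing in $l$. By \eqref{eq:q}, $\vartheta_l<1$ only if $q_l=1/n$. Also $\mu\vartheta_lq_l^{1+\gamma}\le p_l$, with equality whenever $q_l<1$. Thus
\begin{equation}\label{eq:Dform}
D=\sum_l\mu\vartheta_l\,q_l(1-q_l^\gamma).
\end{equation}

For $a\in(0,1]$, assign level $m_l$ to file $l$ if $\vartheta_l\ge a$, and level $M$ otherwise. These levels are nondecreasing in $l$. Apply Lemma \ref{lem:mem}, use $x_l(M)=1$, and integrate over $a$:
\[
\sum_l\Big[\frac{\vartheta_lx_l}{k_l}+\frac{1-\vartheta_l}n\Big]\le L_C=\sum_lq_l .
\]
Since $(1-\vartheta_l)/n=(1-\vartheta_l)q_l$, this says $\sum_l\vartheta_lx_l/k_l\le\sum_l\vartheta_lq_l$. By \eqref{eq:k},
\[
1/k_l-q_l\ge\min(1-q_l,q_l)\ge q_l(1-q_l^\gamma).
\]
Combining these facts with \eqref{eq:Dform} gives
\begin{equation}\label{eq:Dx}
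D\le\sum_l\frac{\mu\vartheta_l}{k_l}(1-x_l).
\end{equation}

Next we discard the files that many nodes of one square request together. Let $K=16/((1-4^{-\gamma})\delta)$ and $\mathcal P=\{l:p_l>Kq_l\}$. Suppose $\mathcal P$ contains some $l$. Then $q_l<1$, so $Kq_l<p_l\le\mu q_l$ and $\mu>16$. By \eqref{eq:q}, every $q_j$ is then at most $1/4$. Hence \eqref{eq:Dform} and \eqref{eq:ass} give
\[
D\ge(1-4^{-\gamma})\mu\sum_{j:\,q_j>1/n}q_j\ge(1-4^{-\gamma})\mu\delta=16\mu/K .
\]
The terms of \eqref{eq:Dx} indexed by $\mathcal P$ sum to at most $8\mu\sum_{l\in\mathcal P}q_l\le8\mu/K\le D/2$. So, whether or not $\mathcal P$ is empty, the terms with $l\notin\mathcal P$ sum to at least $D/2$.

For $l\notin\mathcal P$ we have $k_lp_l\le Kk_lq_l\le K$. Therefore $\pi_l(m_l)\ge1-e^{-k_lp_l}\ge k_lp_l/(1+K)$, and
\[
\frac{\mu\vartheta_l}{k_l}\le\frac{p_l}{k_lq_l^{1+\gamma}}\le8^{1+\gamma}p_lk_l^\gamma\lesssim\pi_l(m_l)\,k_l^{\gamma-1}.
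\]
This proves the lemma.

\section{A Decomposition of the Channel}\label{app:chan}

As in \cite{OLT}, we limit the gain from beamforming through spectral norms. To avoid a factor $n^\epsilon$, we remove atypical parts of the channel locally, at each scale.

Let $\mathbf H^{(s)}_t$ keep the entries $h_{iu,t}$ with $2^s\le|i-u|<2^{s+1}$, for $0\le s<M$. For a random variable $\xi$, write $\|\xi\|_\Omega=\E[|\xi|^2\mid\Omega]^{1/2}$.

\begin{lem}\label{lem:chan}
Each row of $\mathbf H_t^{(s)}$ can be assigned, as a function of the channel, to one of two matrices $\mathbf G_t^{(s)}$ and $\mathbf E_t^{(s)}$, with sum $\mathbf H_t^{(s)}$, so that the following hold.
\begin{enumerate}
\item[(i)] Always, $\|\mathbf G_t^{(s)}\|\le160\cdot2^{s(1-\alpha/2)}$.
\item[(ii)] For all inputs meeting the power constraint, all $i\in V$ and all $U\subseteq V$,
\[
\sum_t\E\Big\|\sum_{u\in U}(\mathbf E^{(s)}_t)_{iu}X_{u,t}\Big\|_\Omega\lesssim N\,2^se^{-4^s/2}.
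\]
\end{enumerate}
\end{lem}

\begin{IEEEproof}
Group the rows by level-$s$ clusters. Each block $A$ has $4^s$ rows and at most $25\cdot4^s$ nonzero columns. Its entries are independent, centered, and of modulus at most $a=2^{-s\alpha/2}$.

Take $\frac14$-nets of the two complex unit spheres. They contain at most $9^{52\cdot4^s}$ pairs $(x,y)$, and $\|A\|\le2\max\operatorname{Re}y^*Ax$ over these pairs. By Hoeffding's inequality,
\[
\Pr(\operatorname{Re}y^*Ax>16\cdot2^sa)\le e^{-128\cdot4^s}.
\]
Since $52\ln9<127$, it follows that $\Pr(\|A\|>32\cdot2^sa)\le e^{-4^s}$. Put the blocks that exceed this threshold in $\mathbf E^{(s)}_t$, and the others in $\mathbf G^{(s)}_t$. Each column meets at most $25$ blocks, which gives (i).

Row $i$ of $\mathbf H_t^{(s)}$ has at most $16\cdot4^s$ nonzero entries, each of modulus at most $2^{-s}$. The norm in (ii) is therefore at most $4(\sum_{u:|u-i|<2^{s+1}}\|X_{u,t}\|_\Omega^2)^{1/2}$, and it vanishes outside an event of probability at most $e^{-4^s}$. By the Cauchy--Schwarz inequality, the sum in (ii) is at most $4(Ne^{-4^s})^{1/2}(16\cdot4^sNP)^{1/2}$.
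\end{IEEEproof}

We will also use the elementary bounds $\ln(1+y^2)\le y$ and $\ln(1+(x+y)^2)\le2x^2+\sqrt2\,y$ for $x,y\ge0$.

\section{Proof of Lemma \ref{lem:double}}\label{app:double}

Fix a total order $\prec$ on $V$. For $i\in S$, let
\[
\phi_i(S)=\sum_{t=1}^N\Big[h\big(Y_{i,t}\mid Y_S^{t-1},(Y_{u,t})_{u\in S,\,u\prec i},B_S,\cW,\Omega\big)-h(Z)\Big].
\]
The chain rule gives $nFg_m(\cW)=\sum_{S\in\cQ_m}\sum_{i\in S}\phi_i(S)$. We need three properties.

First, $\phi_i(S)\ge0$, because $Z_{i,t}$ is independent of the inputs in slot $t$ and of the conditioning variables. Second, $\phi_i(S)\le\phi_i(S')$ if $i\in S'\subseteq S$, because conditioning reduces entropy.

Third, suppose $i$ has depth at least $2^s$ in $S$. The conditioning determines $X_{u,t}$ for all $u$ with $|u-i|<2^s$. Subtract these signals and drop all conditioning except $\Omega$. The Gaussian maximum-entropy bound gives
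\[
\phi_i(S)\le\psi_i(s):=\sum_t\E\log\Big(1+\Big\|\sum_{u:\,|u-i|\ge2^s}h_{iu,t}X_{u,t}\Big\|_\Omega^2\Big).
\]
Split the inner sum into its $\mathbf G$ and $\mathbf E$ parts. Since $\alpha>2$, Lemma \ref{lem:chan}(i) gives $\|\sum_{s'\ge s}\mathbf G^{(s')}_t\|^2\lesssim2^{s(2-\alpha)}$. With Lemma \ref{lem:chan}(ii) and the power constraint,
\begin{equation}\label{eq:psi}
\sum_{i\in V}\psi_i(s)\lesssim nN\,2^{s(2-\alpha)}+nN\sum_{s'\ge s}2^{s'}e^{-4^{s'}/2}\lesssim nN\,2^{s(2-\alpha)} .
\end{equation}
Taking $s=0$ gives $g_0(\cW)\lesssim N/F\le1/R$.

Now let $\ell=2^m$ and $S\in\cQ_{m+1}$. Give the nodes of $S$ centered coordinates $y\in\{\pm\frac12,\dots,\pm(\ell-\frac12)\}^2$. Call a node \emph{outer} if $\|y\|_1>\ell$, and \emph{inner} otherwise. Let $S_\omega\in\cQ_m$, for $\omega\in\{\pm1\}^2$, be the four quadrants of $S$.

\emph{Outer nodes.} A node $i\in S_\omega$ has coordinates $z=y-\omega\ell/2$ relative to the center of $S_\omega$. It is outer exactly when $\omega\cdot z>0$. For such a node we use $\phi_i(S)\le\phi_i(S_\omega)$. For each $\omega$, every $S'\in\cQ_m$ is the $\omega$-quadrant of exactly one $S$. For each $z$, at most two choices of $\omega$ satisfy $\omega\cdot z>0$. Summed over all $S$, the outer nodes thus contribute at most $2nFg_m(\cW)$.

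\emph{Inner nodes.} A node at depth $d\le\ell$ has $\|y\|_\infty=\ell+\frac12-d$. If it is inner, its other coordinate has modulus at most $d-\frac12$. So there are at most $8d$ inner positions of depth $d$, and at most $16\cdot4^s$ of depth in $[2^s,2^{s+1})$. As $S$ ranges over $\cQ_{m+1}$, each node of $V$ occupies each position once. By \eqref{eq:psi}, the inner nodes contribute at most
\[
\sum_{s=0}^m16\cdot4^s\sum_{i\in V}\psi_i(s)\lesssim nN\sum_{s=0}^m2^{s(4-\alpha)} .
\]
Dividing by $nF$ completes the proof.

\section{Proof of Theorem \ref{thm:transport}}\label{app:transport}

We show that the part of a node's signal that serves one distance scale is nearly orthogonal to the parts that serve other scales. The tool is the I-MMSE identity \cite{GSV}, applied conditionally. Let $\xi$ be a complex random vector with finite second moment, let $\cF$ be a $\sigma$-field, and let $Z'\sim\mathcal{CN}(0,\frac12\mathbf I)$ be independent of both. Then, in nats,
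\begin{equation}\label{eq:immse}
I(\xi;\xi+Z'\mid\cF)=2\int_0^1\E\big\|\xi-\E[\xi\mid\cF,\sqrt\sigma\,\xi+Z']\big\|^2\,d\sigma .
\end{equation}

\subsection{Estimation Errors}
In this appendix, $\Omega$ consists of the channel matrices and the code's common randomness. Let $\mathbf G_t=\sum_s\mathbf G_t^{(s)}$ and $\mathbf E_t=\sum_s\mathbf E_t^{(s)}$. Write the output vector as $Y_t=Y'_t+Y''_t$, where
\[
Y'_t=\mathbf G_tX_t+Z'_t,\qquad Y''_t=\mathbf E_tX_t+Z''_t,
\]
and the two noises are independent with variance $\frac12$. A message from $u$ to $i$ has \emph{class} $j$ if $2^j\le|i-u|<2^{j+1}$.

For $U\subseteq V$, let $\cF_t(U,j)$ be generated by
\begin{itemize}
\item $\Omega$ and all messages whose source is outside $U$;
\item all messages of class at least $j$;
\item the outputs $Y',Y''$ of the nodes outside $U$ before slot $t$.
\end{itemize}
Let $\cF_{t,\sigma}(U,j)$ also include $\sqrt\sigma(\mathbf G_tX_t)_i+Z'_{i,t}$ for all $i\notin U$. Define
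\[
v_u(U,j)=\sum_t\int_0^1\E\big|X_{u,t}-\E[X_{u,t}\mid\cF_{t,\sigma}(U,j)]\big|^2d\sigma\ \in[0,NP].
\]
The $\sigma$-fields shrink as $U$ or $j$ grows, so $v_u(U,j)$ is nondecreasing in both arguments.

\subsection{One Square}
Fix $0\le j<M$. Let $U$ be the intersection of $V$ with an ordinary, non-cyclic lattice square of side $2^j$. For $u\in U$, let $d_u$ be the depth of $u$ in that square, and put $e_u=j-\lfloor\log_2d_u\rfloor\in[0,j]$.

Let $A$ collect the class-$j$ messages with source in $U$, and let $b(U)$ be their total length. Their destinations are all outside $U$. By Fano's inequality and the chain rule, with information in bits,
\begin{equation}\label{eq:chain}
(1-\varepsilon)b(U)-1\le\sum_t\Big[I\big(A;Y'_{U^c,t}\mid\cF_t(U,j+1)\big)+I\big(A;Y''_{U^c,t}\mid\cF_t(U,j+1),Y'_{U^c,t}\big)\Big].
\end{equation}
Note that $\cF_t(U,j+1)$ determines the inputs in slot $t$ of all nodes outside $U$.

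The second term in \eqref{eq:chain} is therefore at most
\[
\sum_{i\notin U}\E\log\Big(1+2\Big\|\sum_{u\in U}(\mathbf E_t)_{iu}X_{u,t}\Big\|_\Omega^2\Big).
\]
At scale $s$, only nodes within distance $2^{s+1}$ of $U$ contribute, and $O(2^j4^s)$ of them lie outside $U$. By $\ln(1+y^2)\le y$, the triangle inequality and Lemma \ref{lem:chan}(ii), the sum of these terms over $t$ is $\lesssim2^jN$.

For the first term, let $\xi=(\mathbf G_tX_t)_{U^c}$. Adding $A$ to $\cF_t(U,j+1)$ gives $\cF_t(U,j)$, so the term equals
\[
I\big(\xi;Y'_{U^c,t}\mid\cF_t(U,j+1)\big)-I\big(\xi;Y'_{U^c,t}\mid\cF_t(U,j)\big).
\]
By \eqref{eq:immse} and the orthogonality of conditional expectations, in nats this is
\[
2\int_0^1\E\big\|(\mathbf G_t)_{U^c,U}\,\eta\big\|^2d\sigma,\qquad
\eta_u=\E[X_{u,t}\mid\cF_{t,\sigma}(U,j)]-\E[X_{u,t}\mid\cF_{t,\sigma}(U,j+1)].
\]
The same orthogonality gives
\begin{equation}\label{eq:eta}
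\sum_t\int_0^1\E|\eta_u|^2d\sigma=v_u(U,j+1)-v_u(U,j).
\end{equation}

The matrix $\mathbf G^{(s)}_t$ links $u$ to a node outside $U$ only if $d_u<2^{s+1}$, that is, only if $e_u\ge j-s$. Apply Lemma \ref{lem:chan}(i), write $e=j-s$, and absorb the geometric tail $s>j$ into the term $e=0$:
\[
\big\|(\mathbf G_t)_{U^c,U}\,\eta\big\|\lesssim2^{j(1-\alpha/2)}\sum_{e=0}^j2^{e(\alpha/2-1)}\Big(\sum_{u:\,e_u\ge e}|\eta_u|^2\Big)^{1/2}.
\]
Let $w(e)=(e+1)^22^{e(\alpha-2)}$, so that $\sum_{e'\le e}w(e')\lesssim w(e)$. By the Cauchy--Schwarz inequality and $\sum_e(e+1)^{-2}<\infty$,
\begin{equation}\label{eq:weights}
\big\|(\mathbf G_t)_{U^c,U}\,\eta\big\|^2\lesssim2^{j(2-\alpha)}\sum_{u\in U}w(e_u)|\eta_u|^2 .
\end{equation}

Let $K_u(a)=\{i\in V:|i-u|<2^a\}$ and $\bar v_u(a)=v_u(K_u(a),a)$. The sequence $\bar v_u(a)$ is nondecreasing and lies in $[0,NP]$. Since $K_u(j-e_u)\subseteq U\subseteq K_u(j+1)$, the quantity in \eqref{eq:eta} is at most $\bar v_u(j+1)-\bar v_u(j-e_u)$. Combining \eqref{eq:chain}--\eqref{eq:weights},
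\begin{equation}\label{eq:one}
(1-\varepsilon)b(U)\lesssim2^jN+2^{j(2-\alpha)}\sum_{u\in U}w(e_u)\big[\bar v_u(j+1)-\bar v_u(j-e_u)\big].
\end{equation}

\subsection{Summation Over Squares and Scales}
At most $4n$ lattice squares of side $2^j$ meet $V$. Each node $u$ lies in $4^j$ of them, and has $e_u=e$ in at most $8\cdot4^j2^{-e}$ of them. Let $b_j$ be the total length of all class-$j$ messages. Sum \eqref{eq:one} over the squares and multiply by $2^{j(\alpha-2)}4^{-j}$:
\[
(1-\varepsilon)2^{j(\alpha-2)}b_j\lesssim nN\,2^{j(\alpha-3)}+\sum_{u\in V}\sum_{e=0}^j2^{-e}w(e)\big[\bar v_u(j+1)-\bar v_u(j-e)\big].
\]
For fixed $u$ and $e$, the brackets sum over $j$ to at most $(e+1)NP$, because each increment of $\bar v_u$ is counted at most $e+1$ times. Hence
\[
(1-\varepsilon)\sum_j2^{j(\alpha-2)}b_j\lesssim nN\Big[\sum_{j\ge0}2^{-j(3-\alpha)}+\sum_{e\ge0}(e+1)^32^{-e(3-\alpha)}\Big].
\]
Both series converge for $\alpha<3$. Since $r_{iu}\asymp2^j$ for messages of class $j$, the theorem follows.

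\section{Proof of Corollary \ref{cor:zipf}}\label{app:zipf}

The hypotheses give $L_C-L/n\ge\delta L_C/2\ge\delta^2/2$, so \eqref{eq:ass} holds with $\delta^2/2$ in place of $\delta$. Let $\beta=1/(1+\gamma)$ and $\Sigma(a)=\sum_{a<l\le L}p_l^\beta$.

\emph{Evaluation of $D$.}
Put $\kappa=\delta L_C/4$. Store the fraction $1$ of each file $l\le\kappa$, and the fraction $\min(1,1/n+\kappa p_l^\beta/\Sigma(\kappa))$ of each other file. This is feasible in \eqref{eq:D} and gives
\[
D\le\kappa^{-\gamma}\Sigma(\kappa)^{1+\gamma}.
\]
Conversely, the optimal $q_l$ are nonincreasing, so $q_l\le L_C/l$. For $l>\kappa':=L_C/(1-\delta/2)$ this implies $q_l^{-\gamma}-1\gtrsim q_l^{-\gamma}$. H\"older's inequality and $\sum_lq_l\le L_C$ then give
\[
D\gtrsim L_C^{-\gamma}\Sigma(\kappa')^{1+\gamma}.
\]
Both $a=\kappa$ and $a=\kappa'$ satisfy $1\lesssim a\asymp L_C$ and $a\le(1-\delta/2)L$. For such $a$, the sum $\sum_{a<l\le L}l^{-\tau\beta}$ has order $L^{1-\tau\beta}$, $\log(2L/L_C)$ or $L_C^{1-\tau\beta}$, according as $\tau\beta<1$, $\tau\beta=1$ or $\tau\beta>1$. The normalizing sum $\sum_{l\le L}l^{-\tau}$ has order $L^{1-\tau}$, $\log(2L)$ or $1$, according as $\tau<1$, $\tau=1$ or $\tau>1$. Substituting gives the five cases.

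\emph{Converse.}
The case $\alpha>3$ is Theorem \ref{thm:main}(a). For the other cases, Lemma \ref{lem:mem} with all levels equal to $m$ gives $\sum_lx_l(m)\le4^mL_C$. Since $\pi_l(m)$ is nonincreasing in $l$, \eqref{eq:single} implies, for every integer $1\le a\le L$,
\begin{equation}\label{eq:zcut}
R\,\pi_a(m)\,(a-4^mL_C)\lesssim\Gamma_m .
\end{equation}

If $\tau>1+\gamma$, take $m=0$ and $a=\min(L,\lceil2L_C\rceil)$. Then $a\asymp a-L_C\asymp L_C$, so $R\lesssim L_C^{\tau-1}$. This holds for every $\alpha>2$.

If $\tau<1+\gamma$ and $\alpha<3$, take $a=L$, and let $4^m$ be the largest power of $4$ not exceeding $\max(1,L/(2L_C))$. Then $4^m\le n$, $4^m\asymp L/L_C$ and $L-4^mL_C\gtrsim L$. Also $4^mp_L\le1/\delta$, so $\pi_L(m)\gtrsim4^mp_L$. Now \eqref{eq:zcut} gives $R\lesssim(L_C/L)^\gamma/(Lp_L)$, which has the order of $1/D$ in each of the first three cases.

\end{document}
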